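# Computing the Volume Spectrum of a Riemannian Manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The volume spectrum of a closed Riemannian manifold consists of the min-max widths $\omega_p^k$ of its space of $k$-dimensional cycles modulo 2. These numbers have been determined in only a few cases. We prove that they can be computed to any prescribed accuracy, in every dimension and codimension. The proof reduces the min-max problem, with error at most $\varepsilon(1+\omega_p^k)$, to a finite problem on a mesh whose size is polynomial in $p$ and $1/\varepsilon$.

## 1 Introduction

The widths $\omega_p^k(M)$ are a non-linear counterpart of the eigenvalues of the Laplacian [11, 12]. They underlie the proofs that minimal hypersurfaces exist in abundance [14, 24]. Yet their values are rarely known, and to our knowledge there has been no general procedure for approximating them with a guaranteed error, even for hypersurfaces. An upper bound needs only one sweepout. A lower bound has to hold for all sweepouts, whose cycles may be arbitrarily complicated.

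In this paper we give such a procedure. We attach to $M$ a finite simplicial complex whose vertices are polyhedral cycles, and define a discrete width by linear algebra over $\mathbb Z_2$. Theorem 2 bounds the difference between the discrete and the true width in both directions. Theorem 3 concludes that all widths of a computably presented manifold are computable.

Two difficulties have to be overcome. First, deforming a cycle into a cubical grid can multiply its mass by a constant, however fine the grid is. We therefore use a mesh with many directions, and smooth the cycle before deforming it. Second, the smoothed cycle does not depend continuously on the original one. We join the resulting cycles by a cap product formula, which lets us exchange one for another at one mesh vertex at a time.

Earlier work covers the following parts of the problem:

- *Exact values.* All widths are known for the round two-sphere [5], and for the round projective plane and hemisphere [17]. The first few widths of the round three-sphere were found in [20].
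- *Asymptotics.* Weyl laws describe the growth as $p\to\infty$ [13, 15], but do not determine an individual width.
- *Limit formulas for hypersurfaces.* The widths are limits of Allen–Cahn min-max energies [7, 10], and can be recovered from nodal sweepouts [26]. Convergence alone does not tell us when to stop a computation.
- *Minimization.* Oriented hypersurfaces of least area can be approximated by algorithms [21, 25]. These deal with a single surface, in codimension one.

Section 2 fixes notation and recalls the results that we use. Section 3 defines the finite problem and derives an upper bound for the width from it. Sections 4 and 5 prove the matching lower bound, treating first a single cycle and then a family. Section 6 gives the algorithm, Section 7 compares the proof with classical methods, and Section 8 concludes.

## 2 Preliminaries

We fix $1\le k<n<N$. The letter $C$ denotes positive constants that depend only on $N$ and may change from line to line.

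All coefficients are in $\mathbb Z_2$. A *chain* is a compactly supported flat chain in $\mathbb R^N$ with finite mass $\mathbf M$ and finite boundary mass. Such chains are rectifiable. We freely use compactness, slicing, the homotopy formula, the isoperimetric inequality and the constancy theorem [8, 9]. We also use the deformation theorem [8, 4.2.9 and 4.2.26], [27]:

**(D)** For a $j$-chain $W$ and $\rho>0$ we can write $W=P+A+\partial H$, where $P$ is a sum of $j$-faces of the grid $\rho\mathbb Z^N$ and
$$\mathbf M(P)\le C\mathbf M(W)+C\rho\,\mathbf M(\partial W),\qquad \mathbf M(A)\le C\rho\,\mathbf M(\partial W),\qquad \mathbf M(H)\le C\rho\,\mathbf M(W).$$
All three chains lie within $C\rho$ of $\operatorname{spt}W$. If $\partial W$ is polyhedral, so is $A$.

Next, let $\mu$ be the mass measure of a $k$-cycle, $\Sigma$ its support, and $V_y$ its affine approximate tangent plane at $y$. Suppose that the associated varifold has generalized mean curvature bounded by 1. Then the monotonicity formula and Allard's theorem give the following [1], [23, §17 and §24]:

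**(M)** For $x\in\Sigma$ and $r\le1$,
$$\mu(B_r(x))\ge r^k/C,\qquad \int_{B_r(x)}\frac{\operatorname{dist}(x,V_y)^2}{|x-y|^{k+2}}\,d\mu(y)\le Cr^{-k}\mu(B_r(x)).$$

**(A)** There is $\delta=\delta(N)>0$ with this property. Suppose that $y\in\Sigma$, $s\le\delta$, and $\mu(B_s(y))$ is at most $1+\delta$ times the volume of a $k$-disc of radius $s$. Then $\Sigma\cap B_{\delta s}(y)$ lies in the graph of a function $u$ on a $k$-disc with $|Du(a)-Du(b)|\le C(|a-b|/s)^{1/2}$.

Until Section 6, $M\subset\mathbb R^N$ is a closed connected smooth $n$-manifold with the induced metric, scaled to have reach at least 1. Let $U_t$ be its open $t$-neighbourhood. For $t\le1$, the nearest point projection $\pi:U_t\to M$ is a deformation retraction. For $t<1$ it satisfies $\|D\pi\|\le1/(1-t)$.

Let $X$ be a finite simplicial complex. By a *chain map* on $X$ we mean a linear map $\tau$ that commutes with $\partial$ and sends $j$-simplices to $(k+j)$-chains in $U_1$. It induces a map $H_{n-k}(X)\to H_n(U_1)=\mathbb Z_2$, that is, a class $\lambda_\tau\in H^{n-k}(X)$. Maps that are chain homotopic in $U_1$ give the same class.

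Now let $\Phi$ be a map from $X$ to the null-homologous $k$-cycles of $M$, continuous in the flat norm. On a fine subdivision of $X$ there is a chain map $\tau$ into $M$ that equals $\Phi$ on vertices and has arbitrarily small mass on all other simplices. Once these masses are small, $\lambda_\tau$ is independent of the choices [2, 12]. We denote it by $\lambda_\Phi$.

**Definition 1.** The map $\Phi$ is a *$p$-sweepout* if $\lambda_\Phi^p\neq0$. The *width* $\omega_p^k(M)$ is the infimum of $\sup_x\mathbf M(\Phi(x))$ over all $p$-sweepouts.

In [15] sweepouts are also required to have no concentration of mass: their mass in balls of radius $r$ must tend to zero uniformly with $r$. Our proofs apply under either convention. We write $\omega=\omega_p^k(M)$ and $m=p(n-k)$. Restriction to the $m$-skeleton is injective on $H^m$, so we may assume $\dim X\le m$.

## 3 A Finite Model of the Space of Cycles

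We start with the mesh. It has to contain many directions, as the following example shows.

**Example 1.** The diagonal of the unit square has length $\sqrt2$. A path in a square grid with the same endpoints has length at least 2, whatever the spacing.

**Definition 2.** Let $D\ge10$ be an integer. Cut $\mathbb R^N$ along all hyperplanes $a\cdot x=b$ with $a\in\mathbb Z^N$, $0<|a|_\infty\le D$ and $b\in\mathbb Z$. Triangulate the resulting polytopes in order of increasing dimension, coning each from its lexicographically least vertex. We call this triangulation $\mathcal T_D$.

It refines the unit cubical grid, with at most $D^C$ simplices per cube. By Cramer's rule its vertices have denominators at most $D^C$. Hence every simplex has volume between $D^{-C}$ and $C$, and is $D^C$-bi-Lipschitz to a regular unit simplex.

**Lemma 1.** *Let $W$ be a $j$-chain, $j\geq 1$, whose boundary is simplicial in $\mathcal T_D$. Then $W=P+\partial H$, where $P$ is simplicial, $\mathbf M(P)+\mathbf M(H)\le D^C\mathbf M(W)$, and both chains lie within $C$ of $\operatorname{spt}W$.*

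**Proof.** By (D) with a sufficiently small $\rho$, we may assume that $W$ is polyhedral. We now use the Federer–Fleming projections. For $d=N,\dots,j+1$, project the part of the chain in each open $d$-simplex radially to the boundary of that simplex. Averaging gives a centre for which the image and the homotopy have at most $D^C$ times the mass of this part. The projections fix $\partial W$. The final chain lies in the $j$-skeleton and has its boundary in the $(j-1)$-skeleton. By the constancy theorem it is simplicial. ∎

Let $\eta\le(mD)^{-C}$ be a positive rational number, with $C$ sufficiently large. Fix a finite subcomplex $K$ of $\eta\mathcal T_D$ with
$$U_{1/D}\subset|K|\subset U_{2/D}.$$
A *box* is a product of closed intervals with endpoints in $\eta\mathbb Z$. A *small cube* is a box whose sides all have length $2\eta$.

**Definition 3.** The vertices of the complex $\mathcal C$ are the simplicial $k$-cycles of $K$ that bound in $U_1$. A set $\sigma$ of vertices is a simplex if
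$$F(\sigma)=\bigcup_{z,z'\in\sigma}\operatorname{spt}(z+z')$$
can be covered by $m$ small cubes. We write $\mathcal C^L$ for the full subcomplex on the vertices of mass at most $L$.

Finite unions of pairwise disjoint boxes are closed under intersection. So every compact set $F$ lies in a least such union, its *hull*. The hull is monotone in $F$, each of its components meets $F$, and it has no homology in positive degrees.

Two intersecting boxes lie in a box whose longest side is at most the sum of their longest sides. By repeated merging, the hull of a set covered by $m$ small cubes lies in at most $m$ disjoint boxes whose longest sides add up to at most $2m\eta$. In particular, the hull $B(\sigma)$ of $F(\sigma)$ lies in $U_{3/D}$, and its $k$-simplices have total volume at most
$$v=(mD)^C\eta^k .$$

By induction on dimension we choose a chain map $G$ on $\mathcal C$ as follows. For a vertex, $G(z)=z$. For any other simplex, $G(\sigma)$ is a simplicial filling of $G(\partial\sigma)$ in $B(\sigma)$. The same induction shows that any chain map with these vertex values and these supports is chain homotopic to $G$. We put $\lambda=\lambda_G$.

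**Definition 4.** The *discrete width* $w$ is the least $L$ for which $\lambda^p$ is non-zero on $\mathcal C^L$.

Lemma 8 will show that such an $L$ exists. The discrete width bounds the true width from above:

**Lemma 2.** $\omega\le(1+C/D)\,w+(mD)^C\eta^k$.

**Proof.** We define a family $\Psi$ on the $m$-skeleton of $\mathcal C^w$, starting with $\Psi(z)=z$ on vertices. Suppose that $\Psi$ is defined on $\partial\sigma$, and choose $z_0\in\sigma$. Inductively, $\Psi(x)+z_0$ is a cycle in $B(\sigma)$ for every $x\in\partial\sigma$. As $x$ moves radially to the barycentre, shrink this cycle to zero by a homothety in each box of $B(\sigma)$. This extends $\Psi$ continuously over $\sigma$.

The homotheties do not increase mass, and changing the reference vertex $z_0$ costs at most $v$. So $\mathbf M(\Psi(x)+z_0)\le v\dim\sigma$ on $\sigma$. Therefore $\Phi=\pi_\#\Psi$ has mass at most $(1-3/D)^{-k}(w+mv)$.

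On a fine subdivision, choose small fillings $\tau$ for $\Psi$. Since boxes are convex, the fillings over $\sigma$ can be taken in $B(\sigma)$. Summing them over the subdivision of each $\sigma$ gives a chain map homotopic to $G$. Since $\pi_\#\tau$ computes $\lambda_\Phi$, we get $\lambda_\Phi=\lambda$. Thus $\Phi$ is a $p$-sweepout.

Finally, each $\Psi(x)$ is a sum of a bounded number of affine simplices $f$ from a compact family. The Jacobian of $\pi\circ f$ vanishes almost everywhere on the preimage of any point. By compactness, $\Phi$ has no concentration of mass. ∎

The next two sections prove the converse inequality. Only their final result, Theorem 2, is needed for the algorithm.

## 4 Deformation of a Single Cycle

Call a $k$-cycle $S$ *almost minimal* if
$$\mathbf M(S)\le\mathbf M(S+\partial R)+\mathbf M(R)\quad\text{for all $(k+1)$-chains }R.$$
We first show that such a cycle is nearly flat at small scales, outside a set of small measure. Let $\mu$ be its mass measure and $\Sigma$ its support.

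Moving $S$ by $x\mapsto x+t\xi(x)$, for a smooth vector field $\xi$, sweeps out a chain of mass at most $|t|\int|\xi|\,d\mu+O(t^2)$. Hence the mean curvature of $S$ is bounded by 1, and (M) and (A) apply.

**Lemma 3.** *If $S$ is almost minimal and $r\le1$, then $\mu(B_r(x))\le Cr^k$.*

**Proof.** Put $f(t)=\mu(B_t(x))$. For almost every $t\in[r,2r]$, the boundary of $S\llcorner B_t(x)$ has mass at most $f'(t)$. Apply (D) to this chain with $\rho\le r$. The resulting cubical chain has at most $C(r/\rho)^N$ faces, each with coefficient 1. Comparing $S$ with $S+\partial H$ gives
$$f(t)\le C_0\bigl(r^N\rho^{k-N}+\rho f'(t)+\rho f(t)\bigr),\qquad C_0=C_0(N).$$

Suppose that $f(r)\ge\Theta r^k$, where $\Theta$ is large. Choose $\rho=r\,(3C_0r^k/f(t))^{1/(N-k)}$. Then $\rho\le r$ and $C_0\rho\le1/3$, so $f\le3C_0\rho f'$. It follows that the positive non-increasing function $g=(f/r^k)^{-1/(N-k)}$ satisfies $g'\le-1/(Cr)$ almost everywhere on $[r,2r]$. Thus $1/C\le g(r)\le\Theta^{-1/(N-k)}$, which bounds $\Theta$. ∎

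**Lemma 4.** *There is $\alpha=\alpha(N)>0$ with the following property. Let $S$ be almost minimal and $r\le1$. For all $x\in\Sigma$ outside a set of measure at most $Cr^\alpha\mathbf M(S)$, the set $\Sigma\cap B_r(x)$ lies within $Cr^{5/4}$ of an affine $k$-plane.*

**Proof.** *Step 1: finding a flat ball.* Let $x\in\Sigma$ and $\rho\le1$. Integrate the second inequality of (M) over centres in $B_\rho(x)$, and exchange the integrals. By the upper and lower density bounds, some $y\in\Sigma\cap B_{\rho/2}(x)$ satisfies
$$\int_{B_{\rho/2}(y)}\frac{\operatorname{dist}(x',V_y)^2}{|x'-y|^{k+2}}\,d\mu(x')\le C.$$
Consequently the quantities $s^{-k-2}\int_{B_s(y)}\operatorname{dist}(\cdot,V_y)^2\,d\mu$, for $s=2^{-i}\rho$ and $i\ge1$, have sum at most $C$. Given $J$, fix such an $s$ with $J<i\le2J$ for which this quantity is at most $C/J$.

By the lower density bound, a point of $\Sigma\cap B_{s/2}(y)$ at distance $\beta s$ from $V_y$ would force it to be at least $\beta^{k+2}/C$. So $\Sigma\cap B_{s/2}(y)$ lies within $\beta s$ of $V_y$, where $\beta=CJ^{-1/(k+2)}$.

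*Step 2: regularity in that ball.* Take $J$ so large that $\beta<1$. Choose $t\in[s/4,(1+\sqrt\beta)s/4]$ such that the boundary of $S\llcorner B_t(y)$ has mass at most $Cs^{k-1}/\sqrt\beta$. Project this chain orthogonally to $V_y$. Since coefficients are in $\mathbb Z_2$, the mass of the image is at most the volume of a disc of radius $t$. The homotopy of the boundary has mass at most $C\sqrt\beta\,s^k$, and the homotopy of the chain has mass at most $C\beta s^{k+1}$.

By almost minimality, $\mu(B_{s/4}(y))$ is at most $1+C\sqrt\beta$ times the volume of a disc of radius $s/4$. We fix $J=J(N)$ so large that (A) applies to this ball.

Call $x'\in\Sigma$ *$\rho$-regular* if, for every $r\le\rho$, the set $\Sigma\cap B_r(x')$ lies within $C_1r(r/\rho)^{1/2}$ of some $k$-plane. For suitable constants $C_1(N)$ and $\kappa(N)>0$ we have shown the following. Every ball $B_\rho(x)$ with $x\in\Sigma$ and $\rho\le1$ contains a ball $B_{\kappa\rho}(y)$, with $y\in\Sigma$, in which all points of $\Sigma$ are $\rho$-regular.

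*Step 3: iteration.* Fix $\rho$, let $E\subset\Sigma$ be the set of points that are not $\rho$-regular, and let $E_t$ be its open $t$-neighbourhood. For $\rho\le t\le1/3$, take a maximal $2t$-separated subset $\{x_i\}$ of $E$. The balls $B_t(x_i)$ are disjoint, and the balls $B_{3t}(x_i)$ cover $E_t$.

A $t$-regular point is $\rho$-regular. Hence each $B_t(x_i)$ contains a ball of radius $\kappa t/2$, centred on $\Sigma$, that lies in $E_t\setminus E_{\kappa t/2}$. The density bounds give
$$\mu(E_{\kappa t/2})\le(1-1/C)\,\mu(E_t).$$
Iterating, we get $\mu(E_\rho)\le C\rho^{2\alpha}\mathbf M(S)$ for some $\alpha(N)>0$. Taking $\rho=\sqrt r$ proves the lemma. ∎

This gives a deformation theorem whose mass constant is close to one.

**Theorem 1.** *For every $k$-cycle $T$ there are a simplicial cycle $P$ of $\mathcal T_D$ and a chain $H$, both within $D^C$ of $\operatorname{spt}T$, such that*
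$$T=P+\partial H,\qquad\mathbf M(P)\le(1+C/D)\,\mathbf M(T),\qquad\mathbf M(H)\le D^C\mathbf M(T).$$

**Proof.** Write $L=\mathbf M(T)$. We use two scales $r=D^a$ and $\ell=D^b$. We choose first $a$ and then $b$ sufficiently large, depending only on $N$.

*Step 1: smoothing.* Let $R$ minimize $\mathbf M(T+\partial R)+\mathbf M(R)/\ell$. A minimizer exists by compactness, since we may project competitors onto a ball containing $\operatorname{spt}T$. Put $S=T+\partial R$, with mass measure $\mu$ and support $\Sigma$. Then $\mathbf M(S)\le L$ and $\mathbf M(R)\le\ell L$. After scaling by $1/\ell$, the cycle $S$ is almost minimal.

Call $x\in\Sigma$ *good* if $\Sigma\cap B_{2\sqrt Nr}(x)$ lies within $r/D$ of a $k$-plane. By Lemma 4, for large $b$ the other points have measure at most $L/D$.

*Step 2: localizing.* Let $d$ be the distance to $\operatorname{spt}T$. By averaging, choose $t\in[D\ell,2D\ell]$ such that both the mass of the slice $\langle R,d,t\rangle$ and the measure $\mu\{|d-t|\le\sqrt Nr\}$ are at most $CL/D$. We have
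$$T+\partial(R\llcorner\{d<t\})=S\llcorner\{d<t\}+\langle R,d,t\rangle .$$

*Step 3: flattening.* Put $h=C_2r/D\geq 1$, with $C_2(N)$ large. Averaging over translations gives a grid of cubes $Q$ of side $r$ such that $\sum_Q\mathbf M(\partial(S\llcorner Q))\le CL/r$, and such that the $3h$-neighbourhood of the walls has measure at most $CL/D$. Call $Q$ *good* if it contains a good point and lies in $\{d<t\}$. The other cubes carry at most $CL/D$ of the mass of $S\llcorner\{d<t\}$.

Let $Q$ be good. The plane that approximates $\Sigma\cap Q$ is a graph over a coordinate $k$-plane with all slopes in $[-1,1]$, as one sees by choosing a largest Plücker coordinate. Round its slopes, and then its constant terms, to multiples of $1/D$, so that it still passes within distance $C$ of one of its points near $Q$. The new plane $V$ is a subcomplex of $\mathcal T_D$, and $\Sigma\cap Q$ lies within $h$ of $V$.

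Let $\pi_V$ be the orthogonal projection. Let $Q^-$ be the union of the unit lattice cubes in $Q$ at distance more than $h$ from $\partial Q$. The boundary of $\pi_{V\#}(S\llcorner Q)$ misses $Q^-$. By the constancy theorem,
$$F_Q=\bigl(\pi_{V\#}(S\llcorner Q)\bigr)\llcorner Q^-$$
is either zero or the polytope $V\cap Q^-$. So $F_Q$ is simplicial, $\mathbf M(F_Q)\le\mu(Q)$, and $\mathbf M(\partial F_Q)\le Cr^{k-1}$.

By the homotopy formula, $S\llcorner Q+F_Q$ is the sum of three terms:

- the boundary of a chain of mass at most $h\mu(Q)$;
- a chain of mass at most $h\,\mathbf M(\partial(S\llcorner Q))$;
- the projection of a part of $S\llcorner Q$ that lies within $3h$ of $\partial Q$.

The lower density bound allows at most $CL/r^k$ good cubes. Summing over them, with $F=\sum F_Q$, we get $T=F+W+\partial H_0$, where
$$\mathbf M(F)\le L,\qquad\mathbf M(\partial F)\le CL/r,\qquad\mathbf M(W)\le CL/D,\qquad\mathbf M(H_0)\le(\ell+h)L.$$

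*Step 4: the remainder.* We have $\partial W=\partial F$. So (D) with $\rho=1$ gives $W=P_1+A+\partial H_1$, with $\mathbf M(P_1)\le CL/D$ and $\mathbf M(A)\le CL/r$. The boundary $\partial A=\partial F+\partial P_1$ is simplicial. Lemma 1 gives $A=P_2+\partial H_2$ with $\mathbf M(P_2)\le D^CL/r$. This exponent $C$ does not depend on $a$ or $b$, so $\mathbf M(P_2)\le L/D$ for large $a$.

Take $P=F+P_1+P_2$ and $H=H_0+H_1+H_2$. These chains lie within $t+h+C\le D^C$ of $\operatorname{spt}T$. ∎

## 5 Deformation of Families

Let $\Phi$ be a $p$-sweepout on a complex $X$ of dimension at most $m$, with masses at most $L>0$. For the constructions of this section we scale space by $1/\eta$. Then $K$ is a subcomplex of $\mathcal T_D$, and the mass bound becomes $\tilde L=L/\eta^k$. Subdivide $X$, and choose a chain map $\tau$ that computes $\lambda_\Phi$ and has mass at most $\tilde L$ on every simplex.

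**Lemma 5.** *The map $\tau$ is chain homotopic to a chain map $P$ into the simplicial chains of $K$. It satisfies $\mathbf M(P(x))\le(1+C/D)\tilde L$ for every vertex $x$, and $\mathbf M(P(\sigma))\le(mD)^C\tilde L$ for every simplex $\sigma$.*

**Proof.** We construct $P$ and $H$ with $\partial H(\sigma)+H(\partial\sigma)=\tau(\sigma)+P(\sigma)$. On vertices we use Theorem 1. For any other simplex, the chain $\tau(\sigma)+H(\partial\sigma)$ has the simplicial boundary $P(\partial\sigma)$. Lemma 1 writes it as $P(\sigma)+\partial H(\sigma)$.

Each dimension multiplies the mass bound by at most $(m+2)D^C$, and enlarges supports by at most $C$. Only $N$ dimensions matter, since chains of dimension above $N$ vanish. As $\eta$ is small, all supports lie in $|K|$. ∎

The cycles $P(x)$ have the right mass, but neighbouring ones need not be adjacent in $\mathcal C$. We now construct mixtures of them.

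Call the vertices of $K$ *sites*. A *pattern* is a map from the sites to the vertices of some simplex of $X$. It specifies which cycle $P(x)$ to use near each site. Let $\mathcal Y$ be the complex whose vertices are the patterns, and in which a set of patterns is a simplex if all their values lie in one simplex of $X$. Constant patterns give an inclusion $\iota:X\to\mathcal Y$. For each site $s$, fix a small cube $\Gamma_s$ containing all simplices of $K$ that contain $s$.

**Lemma 6.** *There is a chain map $Z$ on $\mathcal Y$, with values in the simplicial chains of $K$, that has the following properties.*

1. *$Z\circ\iota=P$.*
2. *If $\dim y\ge1$, then $Z(y)$ is supported in the union of the cubes $\Gamma_s$ over the sites $s$ at which the patterns in $y$ disagree.*
3. *For a pattern $\varphi$, the coefficient of a $k$-simplex $e$ in $Z(\varphi)$ depends only on the values of $\varphi$ at the vertices of the simplices containing $e$.*
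4. *For every simplex $\sigma$ of $X$ there is a set $E_\sigma$ of $k$-simplices, of total volume at most $(mD)^C\tilde L$, that supports $Z(\varphi)$ for all patterns $\varphi$ with values in $\sigma$.*

**Proof.** Order the sites and the patterns linearly. For simplices $y$ of $\mathcal Y$ and $e$ of $K$, take the sum of the top simplices in the staircase triangulation of $y\times e$. Let $y\cdot e$ be its image in $X$ under the simplicial map $(\varphi,s)\mapsto\varphi(s)$, with degenerate simplices counted as zero. Then
$$\partial(y\cdot e)=\partial y\cdot e+y\cdot\partial e .$$
For a simplex $\sigma$ of $X$, let $c_{y,\sigma}(e)$ be the coefficient of $\sigma$ in $y\cdot e$. This is a cochain on $K$ of degree $\dim\sigma-\dim y$, taken to be zero if that number is negative. The last identity says
$$\delta c_{y,\sigma}=c_{\partial y,\sigma}+\sum_{\sigma'}c_{y,\sigma'},\tag{1}$$
where $\sigma'$ runs over the simplices that have $\sigma$ as a facet.

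We use the cap product $[s_0,\dots,s_i]\frown c=c([s_0,\dots,s_j])\,[s_j,\dots,s_i]$, where $j=\deg c$. It satisfies $\partial(A\frown c)=\partial A\frown c+A\frown\delta c$. Define
$$Z(y)=\sum_\sigma P(\sigma)\frown c_{y,\sigma}.$$
In $\partial Z(y)$, the terms $P(\partial\sigma)\frown c_{y,\sigma}$ cancel the terms that come from the sum in (1). What remains is $Z(\partial y)$, so $Z$ is a chain map.

If $y=\iota(\sigma)$, then $y\cdot e$ equals $\sigma$ when $e$ is a vertex, and is zero otherwise. This proves property 1. If $\dim y\ge1$ and the patterns in $y$ agree on $e$, then every simplex of $y\times e$ has a degenerate image. This proves property 2. Property 3 is immediate from the cap product formula.

For property 4, let $E_\sigma$ consist of the $k$-faces of the simplices occurring in $P(\sigma')$ for faces $\sigma'\subseteq\sigma$. At most $(m+1)^{N+1}$ of these chains are non-zero. By Lemma 5 and the lower bound on the volume of a simplex, each has at most $(mD)^C\tilde L$ simplices. ∎

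Let $\mathcal Y(\sigma,j,\Lambda)$ be the following subcomplex of $\mathcal Y$. Its vertices are the patterns $\varphi$ with values in $\sigma$ and $\mathbf M(Z(\varphi))\le\Lambda$. Its simplices are the sets of such patterns that agree outside a set of at most $j$ sites.

**Lemma 7.** *Let $\gamma=\tilde L/(mD)+(mD)^C$, with $C$ sufficiently large. Then the inclusion $\mathcal Y(\sigma,j,\Lambda)\to\mathcal Y(\sigma,j+1,\Lambda+\gamma)$ is null-homotopic.*

**Proof.** Divide the sites into *blocks*, using half-open cubes of integer side $q$, with the grid translated at random. Call $e\in E_\sigma$ *split* if the sites named in property 3 do not all lie in one block. These sites form a set of diameter at most $C$, so $e$ is split with probability at most $C/q$. By property 4, we can fix $q\le(mD)^C$ and a translation for which the split simplices have total volume at most $\tilde L/(mD)$.

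For patterns with values in $\sigma$ we can now write
$$\mathbf M(Z(\varphi))=u_0(\varphi)+\sum_{\text{blocks }b}u_b(\varphi|_b).$$
Here $u_0$ is the contribution of the split simplices, and $u_b$ that of the unsplit simplices belonging to $b$. We have $0\le u_0\le\tilde L/(mD)$ and $0\le u_b\le D^Cq^N$.

Choose a pattern $\varphi^*$ with values in $\sigma$ that minimizes every $u_b$. This is possible because the blocks are disjoint. List the sites block by block. Let $f_i(\varphi)$ be the pattern that equals $\varphi^*$ at the first $i$ sites and $\varphi$ elsewhere.

In passing from $\varphi$ to $f_i(\varphi)$, completed blocks do not increase the sum, and at most one block is partly changed. Therefore
$$\mathbf M(Z(f_i(\varphi)))\le\mathbf M(Z(\varphi))+\gamma .$$
If the patterns in $y$ agree outside $j$ sites, then those in $f_i(y)\cup f_{i+1}(y)$ agree outside $j+1$ sites. So consecutive maps $f_i$ are contiguous simplicial maps into $\mathcal Y(\sigma,j+1,\Lambda+\gamma)$, and hence homotopic. The first is the inclusion and the last is constant. ∎

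**Lemma 8.** *In the original scale, $w\le(1+C/D)\,\omega+(mD)^C\eta^k$.*

**Proof.** Put $\Lambda_j=(1+C/D)\tilde L+j\gamma$. We construct a continuous map $g:X\to\mathcal Y$ that equals $\iota$ on vertices and sends each $j$-simplex $\sigma$ into $\mathcal Y(\sigma,j,\Lambda_j)$. On vertices this holds by Lemma 5 and property 1. For $j\ge1$, the image of $\partial\sigma$ lies in $\mathcal Y(\sigma,j-1,\Lambda_{j-1})$, and Lemma 7 extends $g$ over $\sigma$.

All patterns with values in $\sigma$ span a single simplex of $\mathcal Y$, and it contains both $g(\sigma)$ and $\iota(\sigma)$. So $g$ is linearly homotopic to $\iota$, and
$$g^*\lambda_Z=\iota^*\lambda_Z=\lambda_P=\lambda_\Phi .\tag{2}$$
For the same reason every $Z(\varphi)$ is homologous to some $P(x)$, and therefore bounds in $U_1$.

Let $\mathcal Y'$ be the union of the complexes $\mathcal Y(\sigma,\dim\sigma,\Lambda_{\dim\sigma})$. The patterns in a simplex $y$ of $\mathcal Y'$ disagree at no more than $m$ sites. By property 2, applied to the edges of $y$, the cycles $Z(\varphi)$ with $\varphi\in y$ agree outside the corresponding cubes $\Gamma_s$. So, after scaling back, $\varphi\mapsto Z(\varphi)$ defines a simplicial map
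$$\zeta:\mathcal Y'\to\mathcal C^{\eta^k\Lambda_m}.$$

The chain maps $G\circ\zeta_\#$ and $Z$ agree on vertices. On every other simplex $y$, both are supported in the hull of these cubes $\Gamma_s$. The hulls are monotone in $y$, lie in $U_{3/D}$, and have no homology in positive degrees. Hence the two maps are chain homotopic, and $\zeta^*\lambda=\lambda_Z$ on $\mathcal Y'$.

With (2) we get $(\zeta\circ g)^*\lambda^p=\lambda_\Phi^p\ne0$. Therefore
$$w\le\eta^k\Lambda_m\le(1+C/D)L+(mD)^C\eta^k.$$
Now let $L$ decrease to $\omega$. ∎

Since $m\le Np$, Lemmas 2 and 8 give:

**Theorem 2.** *For every $N$ there is an integer $c$ with the following property. Let $M\subset\mathbb R^N$ be a closed connected smooth $n$-manifold of reach at least 1. Let $1\le k<n$, $p\ge1$, $D\ge10$ and $\eta\le(pD)^{-c}$. Then the discrete width $w$ satisfies*
$$\frac{w-1/D}{1+c/D}\;\le\;\omega_p^k(M)\;\le\;(1+c/D)\,w+1/D .$$

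## 6 Solver

We now allow an arbitrary smooth metric. A *computably presented* Riemannian manifold consists of two pieces of data:

- a closed connected smooth submanifold $M$ of a Euclidean space, defined by a first-order formula over the reals with rational coefficients;
- a smooth metric $g$ on $M$, given by a program that for rational $\delta>0$ returns a symmetric matrix $g_\delta$ of rational polynomials with $|g-g_\delta|\le\delta$ on Euclidean unit tangent vectors.

Every closed connected manifold is diffeomorphic to such an $M$, by the Nash–Tognoli theorem and the transfer principle [4]. The solver has this specification:

**Given:** a computably presented $n$-manifold $(M,g)$, integers $1\le k<n$ and $p\ge1$, and a rational $\varepsilon>0$.

**Find:** a rational interval of length at most $\varepsilon$ that contains $\omega_p^k(M,g)$.

Fix $N=N(n)$ such that every closed smooth Riemannian $n$-manifold embeds isometrically in $\mathbb R^N$ [19], and take $c$ from Theorem 2.

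**Algorithm 1.** For $D=10,20,40,\dots$ do the following.

1. Find a rational polynomial map $f$ that embeds $(M,g)$ in $\mathbb R^N$ and distorts lengths by a factor of at most $1+1/D$.
2. Find an integer $s\ge1$ such that $M'=s\,f(M)$ has reach at least 1.
3. For $M'$ and $\eta=(pD)^{-c}$, construct $K$ and the $m$-skeleton of $\mathcal C$, and compute $w$.
4. Divide the bounds of Theorem 2 by $s^k$, widen them by the factor $(1+1/D)^k$, and round outwards by at most $1/D$. Return this interval if its length is at most $\varepsilon$.

**Theorem 3.** *For every $n$, Algorithm 1 terminates and fulfils the specification. Moreover, for a fixed $M$ as above with its induced metric, $\omega_p^k(M)$ can be computed with error $\varepsilon(1+\omega_p^k(M))$ in time $2^{\operatorname{poly}(p,1/\varepsilon)}$.*

**Proof.** For Step 1, enumerate pairs $(f,\delta)$. The statement that $f$ embeds $M$, with the required distortion for all quadratic forms within $\delta$ of $g_\delta$, is first-order and hence decidable [4]. The search succeeds, because a smooth isometric embedding can be approximated in $C^1$ by rational polynomials. Step 2 succeeds because the reach is positive and lower bounds for it are first-order statements.

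For Step 3, let $K$ consist of the triangulated lattice cubes of side $\eta$ whose centres are within $3/(2D)$ of $M'$. In the same way construct a complex $K'$ with $U_{3/D}\subset|K'|\subset U_{4/D}$. The inclusion $U_{3/D}\to U_1$ is a homotopy equivalence that factors through $|K'|$. Hence a simplicial cycle in $U_{3/D}$ bounds in $U_1$ exactly when it bounds in $K'$.

This gives a linear test for the vertices of $\mathcal C$, and for the class of an $n$-cycle in $H_n(U_1)$. We find the simplices of $\mathcal C$ by enumeration. The map $G$, the class $\lambda$ and the restrictions of $\lambda^p$ then follow by linear algebra over $\mathbb Z_2$ and the simplicial cup product formula. Masses need only be approximated, since a uniform error in them changes $w$ by at most the same amount.

A diffeomorphism that distorts lengths by at most $1+1/D$ changes widths by a factor of at most $(1+1/D)^k$. By Theorem 2, the interval in Step 4 therefore contains $\omega_p^k(M,g)$. Its length is $O\bigl((1+\omega_p^k(M,g))/D\bigr)$, so the algorithm terminates.

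For a fixed embedded $M$, we rescale once and run Step 3 with $D=O(1/\varepsilon)$. The number $S$ of simplices of $K'$ is polynomial in $p$ and $1/\varepsilon$. The $m$-skeleton of $\mathcal C$ has $2^{O(mS)}$ simplices, and all the computations take time $2^{O(mS)}$. ∎

## 7 Relation to Classical Methods

Discrete families of cycles are basic to the min-max theory of Almgren and Pitts [2, 22]. Marques and Neves [16], Liokumovich, Marques and Neves [15], and Guth and Liokumovich [13] showed how to pass between discrete and continuous families with a small loss of mass. Those results discretize the parameter, while the cycles still range over an infinite set. For an algorithm we need a finite set of cycles, chosen before the family is known. Theorem 2 supplies it.

Definition 3 and the radial contraction in Lemma 2 follow the localized families of [13]. Changing a cycle in one small region at a time goes back to [16, 22]. The role of Lemma 6 is to make all such changes compatible, so that the mass becomes a sum of local terms.

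Meshes with many directions were used by Sullivan [25], whose crystalline approximation theorem treats oriented hypersurfaces. Theorem 1 is an analogue modulo 2 in every codimension. Its proof draws on several known ideas. Penalized minimization is familiar from [3]. The mass bound of Lemma 3 is of a type known for minimizers with finite coefficients [18], and the counting of grid faces behind it also appears in [13]. Finding a regular piece inside every ball is a standard method for quasiminimal sets [6].

## 8 Conclusion

We have shown that the volume spectrum of a computably presented closed Riemannian manifold is computable, in every codimension. This covers, for example, all widths of all round spheres. In particular, every true strict inequality between two such widths, or between a width and a rational number, can be confirmed by a finite computation.

The result has three limitations. We have not evaluated the constant $c(N)$, which depends on the constant in Allard's theorem, so the algorithm for dimension $n$ contains one integer whose value we do not supply. The running time is too large for practical use. Finally, we compute individual widths, which does not by itself determine the constants in the Weyl law.
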